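# Facet formation and the global continuum limit for attachment–detachment-limited step flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a periodic monotone step train on a crystal surface in the attachment–detachment-limited regime. We show that the continuum height equation generates an $L^2$ contraction semigroup on all monotone profiles, and that solutions instantly acquire the optimal regularity $C^{2,1}$. The $N$-step model converges to this semigroup at rate $N^{-1/2}$, uniformly in time and in the initial configuration. The slope need not stay positive: every sufficiently flat part of the initial surface produces an exact facet in finite time, even for analytic, strictly increasing data. We also prove finite-time touchdown for $w_t+w^nw_{xxxx}=0$ when $1\le n<3/2$, which includes the exponential crystal surface model.

## 1. Introduction

Consider steps of height $a=1/N$ at positions $x_i<x_{i+1}$, with $x_{i+N}=x_i+1$. In the attachment–detachment-limited (ADL) regime they move by

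$$
\dot x_i=\frac{\mu_{i+1}-2\mu_i+\mu_{i-1}}{a^2},\qquad 
\mu_i=\frac{a^2}{(x_{i+1}-x_i)^3}-\frac{a^2}{(x_i-x_{i-1})^3}. \tag{1.1}
$$

The formal continuum limit for the height $h(t,x)$ is

$$
h_t=-\frac32\Big(\frac{(h_x^2)_{xx}}{h_x}\Big)_x. \tag{1.2}
$$

The slope $u$, regarded as a function of the height $\alpha$, formally satisfies

$$
u_t=-u^2(u^3)_{\alpha\alpha\alpha\alpha}. \tag{1.3}
$$

Other periods reduce to period one by scaling.

### Previous results

Al Hajj Shehadeh, Kohn and Weare [1] analysed finite step trains and proved the continuum limit for the self-similar solution. Kohn [15] posed the problems of giving a rigorous meaning to (1.2) and of justifying the time-dependent continuum limit.

Gao, Liu and Lu [7] constructed global periodic weak solutions of (1.3) that are positive almost everywhere and converge to a constant. They left open:

- whether singularities occur;
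- uniqueness;
- conservation of $\int u^{-1}$, and the value of the limiting constant;
- the equivalence of (1.2) and (1.3) for weak solutions;
- convergence of (1.1).

Liu and Xu [14] and Gao, Liu, Lu and Xu [10] later treated $1/u$ as the absolutely continuous part of a measure. The paper [10] constructs global solutions by maximal monotone operator theory in that variable, allowing a "latent singularity". The exponential model $g_t=(e^{-g_{xx}})_{xx}$ has a parallel theory [9, 13], including an example with a singular part. For both models, singularities are excluded for small data [11, 12]. Convergence of a modified diffusion-limited step model is known while the limit remains a strong solution [8].

To my knowledge, it was not known for either continuum model whether a singularity can form from smooth data. Nor do I know of a large-data theory for (1.2), or of a global convergence theorem for (1.1).

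### Results

Write $\mathbb T=\mathbb R/\mathbb Z$. Unmarked integrals and norms are over one period. In Sections 1–6, $c$ and $C$ are positive absolute constants.

Let $\mathcal M$ be the set of nondecreasing $h:\mathbb R\to\mathbb R$ with $h(x+1)=h(x)+1$, with the $L^2(0,1)$ metric. Jumps are allowed. A *facet* is a maximal interval of positive length on which $h$ is constant.

**Definition.** A *solution* of (1.2) is a function $h\in C([0,\infty);\mathcal M)$ for which there is a flux $q\in L^1_{\rm loc}((0,\infty);H^1(\mathbb T))$ such that $\rho:=h_x\in L^2(\mathbb T)$ for a.e. $t$, and

$$
h_t+q_x=0,\qquad \rho q=\tfrac32(\rho^2)_{xx}. \tag{1.4}
$$

The first equation holds in distributions. The second holds in $\mathcal D'(\mathbb T)$ for a.e. $t$.

No condition is imposed on facets or at their edges.

**Theorem 1 (well-posedness).** For every $h_0\in\mathcal M$ there is exactly one solution with $h(0)=h_0$. The $L^2$ distance between two solutions is nonincreasing. For a.e. $t>0$,

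$$
\|h_t\|_2+\|q\|_\infty+\|h_x-1\|_{W^{2,\infty}}\le \Lambda(t):=C\max(1,t^{-7/8})\,e^{-48\pi^4t}. \tag{1.5}
$$

The bound on $h_x$ holds for every $t>0$. The solution is smooth wherever $t>0$ and $h_x>0$. In particular, it is smooth and strictly increasing after an absolute time $T_*$.

The rate $48\pi^4$ is that of the linearisation $h_t=-3h_{xxxx}$.

For a solution of (1.1), define the staircase $h^N(t,x)=ia$ for $x_i(t)\le x<x_{i+1}(t)$.

**Theorem 2 (continuum limit).** For every $N$, every solution of (1.1), and every solution $h$ of (1.2),

$$
\sup_{t\ge0}\|h^N(t)-h(t)\|_1\le \|h^N(0)-h(0)\|_2+CN^{-1/2}.
$$

**Theorem 3 (facet formation).** There are absolute constants $c_0,C_0>0$ with the following property. Let $I$ be an open interval with $|I|\le1$. Suppose that the total increase of $h_0\in\mathcal M$ on $I$ is at most

$$
\exp\big(-C_0|I|^{-4/3}\big).
$$

Then, for a set of times of positive measure in $(0,c_0|I|^4)$, the profile $h(t)$ has a facet meeting $I$, and $h_{xxx}$ jumps at an edge of this facet.

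For example, the theorem applies to the analytic positive slope $h_0'\propto e^{A\cos2\pi x}$, with $I=(\frac14,\frac34)$ and $A$ large. Thus the regularity in Theorem 1 is optimal, and Theorem 2 holds through actual singularities.

**Corollary 4 (the slope equation).** Let $u_0\in H^2(\mathbb T)$ be positive, with $\int u_0^{-1}=1$. Let $h_0$ be the inverse of $\alpha\mapsto\int_0^\alpha u_0^{-1}$.

1. The weak solution constructed in [7] does not depend on the choice of subsequence. It is given by $u(t,h(t,x))=h_x(t,x)$, converges exponentially to $1$, and satisfies
$$\int u(t)^{-1}\,d\alpha=1-\big|\{x\in\mathbb T:h_x(t,x)=0\}\big|.$$
2. For some analytic positive $u_0$, this solution vanishes in finite time and $\int u^{-1}$ is not conserved. For the same data, weak solutions in the sense of [7, Definition 1] are not unique.

The last result concerns the family

$$
w_t+w^nw_{xxxx}=0\quad\text{on }\mathbb T. \tag{1.6}
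$$

A step interaction energy $r^{-p}$ leads to (1.6) with $w=u^{p+1}$ and $n=\frac{p+2}{p+1}$, after rescaling time. Equation (1.3) is the case $n=4/3$. The exponential model is the case $n=1$, with $w=e^{-g_{xx}}$.

For $n\ge5/3$, the argument of Bernis and Friedman [3] preserves positivity; see [6] for $n=2$. Bertozzi's asymptotics and computations [4] indicate finite-time singularities for $n<3/2$. For rupture in the divergence-form thin-film equation, which is a different equation, see [2, 17].

**Theorem 5 (other interactions).** For every $1\le n<3/2$, there is a smooth positive solution of (1.6) on a finite interval $[0,T)$ with $\liminf_{t\uparrow T}\min w(t)=0$. In particular, $g_{xx}$ blows up in finite time for some smooth periodic solution of $g_t=(e^{-g_{xx}})_{xx}$.

We do not treat non-monotone surfaces or the range $3/2\le n<5/3$, and we do not claim that the rate in Theorem 2 is optimal.

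The main observation is that (1.2) is a monotone evolution in $L^2(dx)$, despite its singular mobility. This differs from the convex structure in the variable $\alpha$ used in [10], on which Sections 5–7 draw. It is reminiscent of the contraction property of the Derrida–Lebowitz–Speer–Spohn equation [5, 16]. That equation has the opposite sign in front of $Z$ in (2.1) below, and contracts a different metric.

## 2. Structure of solutions and uniqueness

Set $Z=\rho_x^2/\rho$ on $\{\rho>0\}$ and $Z=0$ elsewhere. Set also $\lambda=q\,\mathbf 1_{\{\rho=0\}}$ and $K=\|q\|_\infty$.

**Lemma 2.1.** Every solution has the following properties for a.e. $t$.

1. We have $\rho^2\in C^2$, $\rho\in W^{2,\infty}$, $Z\le\frac29K$ and $|\rho_{xx}|\le K$. Almost everywhere,
$$q=3(\rho_{xx}+Z)+\lambda. \tag{2.1}$$
2. The function $Z\rho_x$ is Lipschitz, and
$$(Z\rho_x)_x=3Z\rho_{xx}-Z^2. \tag{2.2}$$
3. The flux $q$ is affine on each facet, and $\lambda\ge0$.

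*Proof.* Put $f=\rho^2$. Since $f''=\frac23q\sqrt f\in L^2$, the function $f$ is continuous, and hence $C^2$.

If $f'(x)>0$, integrate $(f'^2)'\le\frac43K\sqrt f\,f'$ from the nearest zero of $f'$ on the left. Argue symmetrically if $f'(x)<0$. This gives $f'^2\le\frac89Kf^{3/2}$, that is, $Z\le\frac29K$. On $\{\rho>0\}$ we have $\rho_{xx}=q/3-Z$, so $|\rho_{xx}|\le K$ and (2.2) holds there.

A continuous function that vanishes on a closed set and has bounded derivative on the complement is Lipschitz. Its derivative vanishes a.e. on the closed set. Applying this successively to $\sqrt\rho$, $\rho_x$ and $Z\rho_x$ proves (1) and (2).

For a.e. $t$, the map $s\mapsto h(s)$ is differentiable at $t$ in $L^2$, with derivative $-q_x(t)$. Let $\varphi\ge0$ be a test function supported inside a facet of $h(t)$. The nonnegative function $s\mapsto\langle h_x(s),\varphi\rangle$ vanishes at $t$. Its derivative there, $-\int q\varphi''$, is therefore zero. Hence $q$ is affine on the facet.

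Suppose $\rho(x_0)=0$ and $q(x_0)<0$. Then $f$ is concave and nonnegative near $x_0$, so it vanishes near $x_0$. Thus $q\ge0$ on the boundary of $\{\rho=0\}$. Since $q$ is affine on facets, $q\ge0$ on the whole zero set. ∎

**Contraction and uniqueness.** Let $h_1,h_2$ be solutions. By (1.4), $\int\rho_jq_j=0$. Using (2.1) and $\lambda_j\ge0$, we find

$$
\begin{aligned}
\frac12\frac d{dt}\|h_1-h_2\|_2^2&=\int(\rho_1-\rho_2)(q_1-q_2)=-\int(\rho_1q_2+\rho_2q_1)\\
&\le-3\int\big(\rho_1Z_2+\rho_2Z_1-2\rho_{1,x}\rho_{2,x}\big)\le0.
\end{aligned}
$$

The last inequality holds because $|\rho_{j,x}|=\sqrt{\rho_jZ_j}$. Continuity at $t=0$ gives uniqueness. The argument is local in time, so a classical solution with $h_x>0$ agrees with our solution for as long as it exists.

## 3. Existence and universal bounds

Let $0<\nu\le1$. For smooth initial data with positive slope, solve

$$
h_t=-q_x,\qquad q=3\Big(\rho_{xx}+\frac{\rho_x^2}{\rho}\Big)+\frac\nu\rho. \tag{3.1}
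$$

This is a semilinear parabolic equation with principal part $\partial_t+3\partial_x^4$, so it has a local smooth solution.

Put $\eta=h_t$, $k=\rho_x/\rho$ and $G=\int\eta^2$. Then

$$
q_t=3(\eta_{xxx}+2k\eta_{xx}-k^2\eta_x)-\nu\eta_x/\rho^2 .
$$

Since $G'=2\int\eta_xq_t$, one integration by parts gives

$$
G'=-2\mathcal D,\qquad \mathcal D:=3\int(\eta_{xx}-k\eta_x)^2+\nu\int\frac{\eta_x^2}{\rho^2}. \tag{3.2}
$$

**Global existence for (3.1).** We have $\int\rho=1$ and $\int\rho q=\nu$, so $q$ takes the value $\nu$. Hence $K=\|q\|_\infty\le\nu+G^{1/2}$.

At a minimum of $\rho$ we have $q\ge\nu/\rho$. Also $(\rho^2)_{xx}\le\frac23K\rho$, which is all that was needed to bound $Z$ in Lemma 2.1. Therefore

$$
\rho\ge\nu/K,\qquad Z\le\tfrac29K,\qquad|\rho_{xx}|\le K. \tag{3.3}
$$

As $G$ is nonincreasing, the lower-order terms in (3.1) remain bounded and $\rho$ remains bounded away from zero. The $L^p$ and Schauder estimates for $\partial_t+3\partial_x^4$ then continue the solution for all time.

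**Bounds independent of the data.** Let $P=\int\rho_x^2$. Using $\int\eta_x=0$, we write

$$
G=\int q\eta_x=-3\int\rho_x(\eta_{xx}-k\eta_x)+\nu\int(1-\rho)\frac{\eta_x}\rho .
$$

Since $\|1-\rho\|_2^2\le P$, the Cauchy–Schwarz inequality gives $G^2\le(3+\nu)P\mathcal D$. Thus, while $G>0$,

$$
G'\le-\frac{2G^2}{(3+\nu)P}. \tag{3.4}
$$

By (2.2), $\int q\rho_{xx}=\int(3\rho_{xx}^2+Z^2+\nu k^2)$. Also $\int q\rho_{xx}=\int\eta\rho_x$. Hence

$$
3\|\rho_{xx}\|_2^2\le(GP)^{1/2}. \tag{3.5}
$$

Poincaré's inequality and (3.5) give $P\le G/(144\pi^4)$.

The Fourier coefficients of $\rho$ have modulus at most one. Therefore $P\le CR^3+R^{-2}\|\rho_{xx}\|_2^2$ for all $R>0$, and so $P\le C\|\rho_{xx}\|_2^{6/5}$. Together with (3.5), this gives $P\le CG^{3/7}$.

Inserting the two bounds on $P$ in (3.4), we obtain

$$
G'\le-cG^{11/7},\qquad G'\le-\frac{288\pi^4}{3+\nu}G .
$$

Use the first inequality for $t\le1$ and the second for $t\ge1$. The result is

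$$
G(t)^{1/2}\le C\max(1,t^{-7/8})\,e^{-144\pi^4t/(3+\nu)}. \tag{3.6}
$$

**Passage to the limit.** Choose smooth data with positive slope converging to $h_0$ in $L^2$ as $\nu\to0$. By (3.6), the solutions $h^\nu$ are equicontinuous in $L^2$, including at $t=0$. Bounded subsets of $\mathcal M$ are precompact, so a subsequence converges in $C([0,T];\mathcal M)$ for every $T$.

By (3.3), the slopes converge locally uniformly for $t>0$. Along a further subsequence, the fluxes converge weakly-* in $L^\infty_{\rm loc}((0,\infty);H^1)$. We can thus pass to the limit in

$$h^\nu_t+q^\nu_x=0,\qquad \rho^\nu q^\nu=\tfrac32\big((\rho^\nu)^2\big)_{xx}+\nu.$$

The limit is a solution, and (3.3) and (3.6) give (1.5).

On the open set $\{t>0,\ \rho>0\}$, we have $h_t+3h_{xxxx}=-3(h_{xx}^2/h_x)_x$, with locally bounded right side. Interior parabolic regularity gives smoothness. Finally, choose $T_*$ with $\Lambda(T_*)\le\frac12$. This proves Theorem 1. ∎

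## 4. Formation of facets

Translate so that $I=(-\ell,\ell)$, and let $\delta$ be the increase of $h_0$ on $I$. Let $T=\tau\ell^4$, where the absolute constant $\tau\le1$ is fixed below. We first prove that

$$
\lambda=0\ \text{ a.e. on }(0,T)\times I\quad\Longrightarrow\quad\delta\ge c\exp(-T^{-1/3}). \tag{4.1}
$$

Assume the left side of (4.1). By (2.1), every $\psi\in C^4(\mathbb T)$ satisfies

$$
\frac d{dt}\int\rho\psi=-3\int\rho\psi''''-\int(3Z+\lambda)\psi''. \tag{4.2}
$$

### Step 1. The slope stays small inside $I$

We claim that

$$
\int_0^T\!\!\int_{|x|<\ell/2}\big(\ell^{-4}\rho+\ell^{-2}Z\big)\le C\delta. \tag{4.3}
$$

The argument is local. Replacing $h$ by $h(\ell^4t,\ell x)$, we may work on $(0,\tau)\times(-1,1)$.

Let $\omega=(1-x^2)_+^5$. Fix $b\in(\frac12,1)$ such that $\omega''\ge0$ and $\omega''''\ge0$ for $b\le|x|\le1$. Fix $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-b,b]$. Define

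$$
M=\sup_{0<t<\tau}\int\rho\omega,\qquad Y=\int\zeta^5\rho^2,\qquad S^2=\rho_{xx}^2+Z^2,\qquad\mathcal E=\int\zeta^5S^2.
$$

Then $M\le1$ and $\int_{\operatorname{supp}\zeta}\rho\le CM$.

Locally in $t>0$, the function $\rho$ is bounded in $H^2$ and $\rho_t=-q_{xx}$ is bounded in $H^{-1}$. So $Y$ is locally Lipschitz, and $Y'=-2\int q(\psi\rho)_{xx}$ with $\psi=\zeta^5$. By (2.1) and (2.2),

$$
\tfrac12Y'+\int\psi(3\rho_{xx}^2+Z^2)=\int\psi'Z\rho_x-3\int(\rho_{xx}+Z)(2\psi'\rho_x+\psi''\rho).
$$

Since $|\rho_x|=\sqrt{Z\rho}$, the right side is at most $C\int(\zeta^4S^{3/2}\rho^{1/2}+\zeta^3S\rho)$. Young's inequality gives

$$
Y'+\mathcal E\le C\int\zeta\rho^2. \tag{4.4}
$$

Let $B=\max\zeta\rho$. Integrating the derivative of $(\zeta\rho)^{5/4}$ and using Hölder's inequality, we get

$$
B^{5/4}\le C\int\zeta^{5/4}Z^{1/2}\rho^{3/4}+CB^{1/4}M\le C\mathcal E^{1/4}M^{3/4}+CB^{1/4}M.
$$

Hence $B\le C\mathcal E^{1/5}M^{3/5}+CM$, and

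$$
Y\le\int\zeta\rho^2\le C\mathcal E^{1/5}M^{8/5}+CM^2.
$$

Combining this with (4.4), we obtain for $t\le\tau\le1$

$$
(t^{1/2}Y)'+t^{1/2}\mathcal E\le Ct^{-1/2}\big(\mathcal E^{1/5}M^{8/5}+M^2\big)\le\tfrac12t^{1/2}\mathcal E+Ct^{-3/4}M^2.
$$

We check that $t^{1/2}Y\to0$ as $t\to0$. In the original variables, Lemma 2.1 gives $|(\rho^{3/2})_x|\le K^{1/2}\rho$. So $\|\rho\|_\infty^{3/2}\le1+K^{1/2}$, and (1.5) gives $\int\rho^2\le\|\rho\|_\infty=O(t^{-7/24})$, which suffices.

Integration now yields $\int_0^\tau t^{1/2}\mathcal E\,dt\le C\tau^{1/4}M^2$. By Cauchy–Schwarz,

$$
\int_0^\tau\!\!\int_{-b}^bZ\le C\int_0^\tau\mathcal E^{1/2}dt\le C\tau^{3/8}M. \tag{4.5}
$$

Apply (4.2) to $\omega$. The region $b\le|x|\le1$ contributes a nonpositive amount, so

$$
M\le\delta+C\int_0^\tau\!\!\int_{-b}^b(\rho+Z)\le\delta+C\tau^{3/8}M.
$$

Fix $\tau$ so that $C\tau^{3/8}\le\frac12$. Then $M\le2\delta$. Together with (4.5), this gives (4.3) after undoing the scaling.

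### Step 2. The slope cannot be that small

Return to the original variables and set $\kappa=T^{-1/3}\ge1$. Let $0\le\chi\le1$ be a periodic cutoff that equals one near $\mathbb Z$, is supported within distance $\ell/2$ of $\mathbb Z$, and satisfies $|\chi^{(j)}|\le C\ell^{-j}$ for $j\le4$. Define a smooth periodic function by

$$
\psi=\chi+(1-\chi)\cosh\kappa(x-\tfrac12),\qquad0\le x\le1.
$$

Then $1\le\psi\le e^{\kappa/2}$. Outside the support of $\chi$, we have $\psi''>0$ and $\psi''''=\kappa^4\psi$. On that support,

$$|\psi''|\le C\ell^{-2}e^\kappa,\qquad \kappa^4\psi+|\psi''''|\le C\ell^{-4}e^\kappa.$$

Since $\lambda\ge0$ everywhere and $\lambda=0$ on $I$, identity (4.2) gives

$$
\frac d{dt}\int\rho\psi\le-3\kappa^4\int\rho\psi+Ce^\kappa\int_{|x|<\ell/2}\big(\ell^{-4}\rho+\ell^{-2}Z\big).
$$

Using $\kappa^4T=\kappa$ and (4.3), we conclude that

$$
1\le\int\rho(T)\psi\le e^{-5\kappa/2}+Ce^\kappa\delta.
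$$

This proves (4.1).

### Step 3. A nonzero $\lambda$ forces a facet

Take $c_0=\tau/16$ and $C_0$ large. Under the hypothesis of Theorem 3, (4.1) shows that, for a set of times of positive measure in $(0,T)$, we have $\lambda(t)>0$ on a subset of $I$ of positive measure. Fix such a time at which Lemma 2.1 holds.

There is a non-isolated zero $x_0\in I$ of $\rho$ with $q(x_0)>0$. The function $f=\rho^2$ is convex near $x_0$, so it vanishes between $x_0$ and any nearby zero. Thus $x_0$ belongs to a facet.

Since $q$ is affine on this facet, it is positive at an endpoint, say the right endpoint $x_1$. By convexity of $f$ and maximality of the facet, $f>0$ immediately to the right of $x_1$. Integrating $(f'^2)'=\frac43q\sqrt f\,f'$ from $x_1$ shows that $Z\to\frac29q(x_1)$ as $x\downarrow x_1$. Hence

$$
h_{xxx}(x_1+)=\tfrac13q(x_1)-\tfrac29q(x_1)>0=h_{xxx}(x_1-).
$$

This proves Theorem 3. ∎

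## 5. The slope equation

Let $X(t,\cdot)$ be the generalised inverse of $h(t,\cdot)$. Then $v=X_\alpha$ is a probability measure on $\mathbb T$. For $t>0$, define $u$ by $u(t,h(t,x))=\rho(t,x)$, and put $w=u^3$. The function $u(t,\cdot)$ is well defined and continuous, because $\rho$ is continuous and vanishes on facets.

Computing the area per period between two graphs in two ways gives

$$
\|X_1-X_2\|_1=\|h_1-h_2\|_1\qquad(h_1,h_2\in\mathcal M). \tag{5.1}
$$

In particular, $X$ is continuous in $L^1$ up to $t=0$.

**Lemma 5.1.** For a.e. $t$, we have $w_{\alpha\alpha}=q\circ X$. Consequently $|w_{\alpha\alpha}|\le K$ and $0\le w\le1+K$. Moreover,

$$
X_t=w_{\alpha\alpha\alpha},\qquad v_t=w_{\alpha\alpha\alpha\alpha},\qquad v=u^{-1}d\alpha+\sigma. \tag{5.2}
$$

Here $\sigma\ge0$ is carried by the null set $\{u=0\}$ and has mass $|\{\rho=0\}|$.

*Proof.* For smooth periodic $\varphi$, substitute $\alpha=h(x)$ and use (1.4):

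$$
\int w\varphi''d\alpha=\int\rho^3(\varphi'(h))_x\,dx=-\frac32\int(\rho^2)_x(\varphi(h))_x\,dx=\int q\,\varphi(h)\rho\,dx.
$$

Thus $w_{\alpha\alpha}=q\circ X$. The bound on $w$ follows because $w=1$ somewhere.

Let $\varphi\in C_c^\infty(\mathbb R)$ have primitive $\Psi$. By Fubini's theorem,

$$
\int_{\mathbb R}(X(t)-X(s))\varphi\,d\alpha=-\int_{\mathbb R}\big(\Psi(h(t))-\Psi(h(s))\big)dx.
$$

Therefore

$$
\frac d{dt}\int_{\mathbb R}X\varphi\,d\alpha=\int_{\mathbb R}\varphi(h)q_x\,dx=-\int_{\mathbb R}\varphi'w_{\alpha\alpha}\,d\alpha.
$$

Finally, $v$ is the image of Lebesgue measure under $h$. The image of its restriction to $\{\rho>0\}$ is $u^{-1}d\alpha$, and $\sigma$ is the image of the remainder. Also $|\{u=0\}|=\int_{\{\rho=0\}}\rho\,dx=0$. ∎

For a periodic distribution $\theta$ of mean zero, write $\|\theta\|_{-2}=\|\partial^{-2}\theta\|_2$. For $y,z>0$ we have

$$
(y^{-1}-z^{-1})(y^3-z^3)\le-3(y-z)^2. \tag{5.3}
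$$

Consider two pairs $(v_j,u_j)$ of equal mass with $v_j\in C([0,T];H^{-2})$ and $u_j^3\in L^1(0,T;H^2)$. Suppose both satisfy the last two relations in (5.2), with $\sigma_j\ge0$ carried by $\{u_j=0\}$. Then

$$
\frac12\frac d{dt}\|v_1-v_2\|_{-2}^2=\langle v_1-v_2,u_1^3-u_2^3\rangle\le-3\|u_1-u_2\|_2^2.
$$

So this measure-valued form of (1.3) has a unique solution, and by Lemma 5.1 it is equivalent to (1.2).

**Proof of Corollary 4.** The construction in [7, Section 2] takes a subsequential limit of positive, uniformly bounded solutions of

$$
\partial_tu_\varepsilon=-\frac{u_\varepsilon^4}{\varepsilon+u_\varepsilon^2}(u_\varepsilon^3)_{\alpha\alpha\alpha\alpha},\qquad u_\varepsilon(0)=u_0+\varepsilon^{1/3}.
$$

It produces a weak solution on any $[0,T]$ whenever $u_0\ge0$, $u_0^3\in H^2$ and $u_0^{-1}\in L^1$. (If $u_0$ has zeros, we start from $(u_0^3+\varepsilon)^{1/3}$ instead. This ensures the uniform $H^2$ bound on $u_\varepsilon^3(0)$ used in that proof.)

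The function $v_\varepsilon=u_\varepsilon^{-1}+\frac\varepsilon3u_\varepsilon^{-3}$ satisfies $\partial_tv_\varepsilon=(u_\varepsilon^3)_{\alpha\alpha\alpha\alpha}$. By dominated convergence, $v_\varepsilon(0)\to u_0^{-1}$ in $L^1$.

(1) The number $c_\varepsilon=\int v_\varepsilon-1$ is constant in time and tends to zero. By (5.2) and (5.3),

$$
\frac12\frac d{dt}\|v_\varepsilon-v-c_\varepsilon\|_{-2}^2\le-3\|u_\varepsilon-u\|_2^2+\frac\varepsilon3+|c_\varepsilon|\,\|u_\varepsilon^3-w\|_1.
$$

Since $w\le1+\Lambda$, integration gives $u_\varepsilon\to u$ in $L^2((0,T)\times\mathbb T)$. The remaining assertions follow from Lemma 5.1 and (1.5).

(2) Take the analytic example following Theorem 3, and a time $t_1$ at which there is a facet and $w(t_1)\in W^{2,\infty}$. Then $u(t_1)$ has a zero, and $m_1:=\int u(t_1)^{-1}<1$.

Restart the construction of [7] at time $t_1$ from $u(t_1)$, and call the result $\tilde u$. Conservation of $\int v_\varepsilon$ and Fatou's lemma give $\int\tilde u(t)^{-1}\le m_1$ for a.e. $t>t_1$.

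Join $u$ on $[0,t_1]$ to $\tilde u$ on $[t_1,T]$. The result satisfies [7, Definition 1]: the traces agree at $t_1$, and the weak formulations and the two energy inequalities add. If $T>T_*$, it differs from $u$, since $\int u(t)^{-1}=1$ for $t\ge T_*$. ∎

The nonuniqueness arises because $u$ alone does not record the widths of the facets.

## 6. The continuum limit

By the contraction property, it suffices to prove Theorem 2 when $h(0)=h^N(0)$.

Let $D^\pm$ be the forward and backward difference quotients with spacing $a$, and let $\Delta_a=D^+D^-$. For $N$-periodic sequences, write $|f|_p^p=a\sum_{i=1}^N|f_i|^p$. With $s=D^+x$, equation (1.1) reads

$$
\dot x=D^-\Delta_a(s^{-3}),\qquad |s|_1=1.
$$

The energy $\sum s_i^{-2}$ is nonincreasing. So steps never collide and the solution is global, as in [1].

### Sampling the continuum solution

Let $B_j$ be the $j$-fold convolution of $a^{-1}\mathbf 1_{(-a/2,a/2)}$. It is an even probability density supported in $[-ja/2,ja/2]$. Define

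$$
\bar x_i=(X*B_3)\big((i-\tfrac12)a\big),\qquad\bar s_i=D^+\bar x_i=(v*B_4)(ia),\qquad\bar w_i=w(ia).
$$

Then $\bar s_i>0$ for $t>0$, and $|\bar s|_1=1$. Convolution with $B_1$ turns a derivative into a centred difference quotient. Hence (5.2) gives the exact equation

$$
\dot{\bar x}=D^-\Delta_a\bar w. \tag{6.1}
$$

The next estimate holds even when the averaging window contains a facet.

**Lemma 6.1.** For a.e. $t$ and all $i$, we have $|\bar s_i^{-3}-\bar w_i|\le CKa^2$.

*Proof.* Since $w\ge0$ and $|w''|\le K$, we have $w'^2\le2Kw$. On the window $|\alpha-ia|\le2a$, it follows that

$$|\sqrt w-\sqrt{\bar w_i}|\le\sqrt{2K}\,a.$$

Suppose $\bar w_i\le8Ka^2$. Then $w\le18Ka^2$ on the window. As $v\ge w^{-1/3}d\alpha$, we get $\bar s_i^{-3}\le18Ka^2$, and the claim follows.

Suppose $\bar w_i>8Ka^2$. Then $\frac14\bar w_i\le w\le\frac94\bar w_i$ on the window. There $v=w^{-1/3}$ and $|v''|\le CK\bar w_i^{-4/3}$. Since $B_4$ is even, Taylor's formula gives

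$$|\bar s_i-\bar w_i^{-1/3}|\le CKa^2\bar w_i^{-4/3}.$$

As $\bar s_i$ is comparable to $\bar w_i^{-1/3}$, the mean value theorem finishes the proof. ∎

We also need a convex duality bound. For $s,\bar s>0$ and $\bar w\ge0$,

$$
(s-\bar s)(s^{-3}-\bar w)\le\bar s\bar w+\tfrac12\bar s^{-2}-\tfrac32\bar w^{2/3}\le\bar s\,|\bar s^{-3}-\bar w|. \tag{6.2}
$$

For the first inequality, apply $yz+\frac12y^{-2}\ge\frac32z^{2/3}$ to $(y,z)=(s,\bar w)$ and to $(y,z)=(\bar s,s^{-3})$. For the second, use $\bar w^{2/3}\bar s^{-1}\ge\min(\bar w,\bar s^{-3})$.

### The error estimate

At $t=0$, we have $X=x_i$ on $((i-1)a,ia)$. Thus $\bar x_i(0)=\frac16(x_{i-1}+4x_i+x_{i+1})(0)$. By (6.1), the error $e=x-\bar x$ equals $D^-\phi$, where

$$
\phi(t)=-\frac{a^2}6s(0)+\int_0^t\Delta_a(s^{-3}-\bar w)\,dt'.
$$

Since $|s|_2^2\le a^{-1}$, we have $|\phi(0)|_2^2\le a^3$. Also $\Delta_a\phi=s-\bar s$. Summation by parts, (6.2) and Lemma 6.1 give

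$$
\frac12\frac d{dt}|\phi|_2^2=a\sum_{i=1}^N(s_i-\bar s_i)(s_i^{-3}-\bar w_i)\le CKa^2|\bar s|_1\le C\Lambda(t)a^2.
$$

The function $\Lambda$ is integrable on $(0,\infty)$. Hence $|\phi(t)|_2\le Ca$ for all $t\ge0$.

For any integer $m\ge1$,

$$
e_i=\frac{\phi_{i+m}-\phi_i}{ma}-\frac1m\sum_{j=1}^m(e_{i+j}-e_i).
$$

Since $|D^+e|_1\le|s|_1+|\bar s|_1=2$, this yields $|e|_1\le C/m+2ma$. Taking $m=\lceil\sqrt N\rceil$ gives $|e|_1\le CN^{-1/2}$.

For $\alpha\in((i-1)a,ia)$, the inverse of $h^N$ equals $x_i$, and monotonicity gives

$$|\bar x_i-X(\alpha)|\le X(\alpha+2a)-X(\alpha-2a).$$

The right side has integral $4a$ over a period. By (5.1),

$$\|h^N(t)-h(t)\|_1\le|e|_1+4a\le CN^{-1/2}.$$

This proves Theorem 2. ∎

## 7. Touchdown for $1\le n<3/2$

In this section constants may depend on $n$. Write $D_n(w)=\int w^n(w'''')^2$.

**Lemma 7.1.** Let $1<n<3/2$, and let $w$ be smooth, positive and periodic. Then

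$$
\int w^{n-1}|w''|(w''')^2\le\frac7{4(n-1)}D_n(w). \tag{7.1}
$$

If $w''(x_0)=A>0$, then $w''(x)\ge A/2$ whenever $|x-x_0|^{3-2n}\le cA^{n+2}/D_n(w)$.

*Proof.* In this proof write $p=w'$, $q=w''$, $r=w'''$ and $D=D_n(w)$. On $\Omega=\{q<0\}$, set

$$U=\int_\Omega w^{n-2}q^4,\qquad V=\int_\Omega w^{n-2}pq^2r.$$

Integrate $(w^{n-2}pq^3)'$ over $\Omega$. There are no boundary terms, and $(n-2)w^{n-3}p^2q^3\ge0$ on $\Omega$. Hence $U+3V\le0$.

Integrating $(w^{n-1}q^2r)'$ over $\Omega$ then gives

$$
2\int_\Omega w^{n-1}|q|r^2=\int_\Omega w^{n-1}q^2r'+(n-1)V\le\sqrt{UD}-\frac{n-1}3U\le\frac{3D}{4(n-1)}.
$$

Integrating $(w^{n-1}pr^2)'$ over $\mathbb T$ gives

$$
\int w^{n-1}qr^2=-2\int w^{n-1}prr'-(n-1)\int w^{n-2}p^2r^2\le\frac D{n-1}.
$$

The sum of these two inequalities is (7.1).

Let $J$ be the interval from $x_0$ to a nearest point where $q=A/2$. Such a point exists because $\int q=0$. On $J$ we have $q\ge A/2$, so $w\ge\frac A4(x-x_*)^2$, where $x_*$ minimises $w$ over $J$. By (7.1),

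$$
cA^3\le\Big(\int_Jq^{1/2}|r|\Big)^2\le CD\int_Jw^{1-n}\le CDA^{1-n}|J|^{3-2n}.
$$

This proves the second assertion. ∎

**Proof of Theorem 5.** Put $\beta(w)=\int_w^1s^{-n}ds$. This function is strictly decreasing, and $\beta(0+)=\infty$. Smooth positive solutions of (1.6) satisfy

$$
\beta(w)_t=w_{xxxx},\qquad\frac12\frac d{dt}\|w_{xx}\|_2^2=-D_n(w). \tag{7.2}
$$

Since $\int\beta(w)$ is conserved, $w(t)$ always takes the value $\beta^{-1}(\int\beta(w_0))$. So (7.2) bounds $w$ in $L^\infty_tH^2_x$ and $w_t$ in $L^2_{t,x}$, and hence bounds $w$ in a space-time Hölder norm. By Schauder theory, the solution continues as long as its minimum stays away from zero.

Suppose, for a contradiction, that every smooth positive datum has a global smooth positive solution.

*Step 1. A solution with an atom.* The Green function of $\partial_x^4$ on $(0,1)$ with clamped ends is symmetric, and equals

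$$\mathcal G(x,y)=\tfrac16x^2(1-y)^2(3y-x-2xy)\qquad(x\le y).$$

With $d(x)=x(1-x)$, it satisfies $\frac13d(x)^2d(y)^2\le\mathcal G(x,y)\le\frac12d(x)^2$.

Since $n<3/2$, the function $d^{2-2n}$ is integrable. Therefore

$$
\varphi\longmapsto\log\Big(d(x)^{-2}\int_0^1\mathcal G(x,y)\big(d(y)^2e^{\varphi(y)}\big)^{1-n}dy\Big)
$$

maps the bounded continuous functions on $(0,1)$ that are symmetric about $\frac12$ into themselves. It is a contraction in the supremum norm, with constant $n-1$.

Its fixed point gives a symmetric function $W=d^2e^\varphi\in C^3[0,1]$, comparable to $d^2$, with $W''''=W^{1-n}$ on $(0,1)$. The periodic extension is $C^2$, is smooth away from $0$, and has $W''(0)>0$. On $\mathbb T$,

$$W''''=W^{1-n}-j\delta_0,\qquad j=\int W^{1-n}.$$

Define

$$
\bar w=(1+nt)^{-1/n}W,\qquad m(t)=1-j\int_0^t(1+ns)^{-1/n}ds,\qquad\bar v=\beta(\bar w)+m(t)\delta_0.
$$

Direct differentiation gives $\bar v_t=\bar w_{xxxx}$. Fix $T>0$ such that $m>0$ on $[0,T]$.

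*Step 2. Smooth approximations.* Take standard cutoffs $\chi_k$ on $\mathbb T$ that vanish for $|x|\le1/k$ and equal one for $|x|\ge2/k$. The functions $\chi_kW$ are smooth and bounded in $H^2$.

For large $k$, there are $\epsilon_k>0$ with $\epsilon_k\to0$ and

$$\int\beta(\epsilon_k+\chi_kW)=\int\beta(W)+1.$$

Indeed, $\int\beta(\epsilon+\chi_kW)$ tends to $\infty$ as $\epsilon\to0$. For fixed $\epsilon>0$, its limit as $k\to\infty$ is smaller than $\int\beta(W)$.

Let $w_k$ be the solution with datum $\epsilon_k+\chi_kW$. The functions $\beta(w_k(0))$ are uniformly bounded below and have the same mass as $\bar v(0)$. They converge to $\beta(W)$ locally uniformly away from $0$. Hence they converge to $\bar v(0)$ weakly as measures, and so strongly in $H^{-2}$.

Moreover,

$$
\frac12\frac d{dt}\|\beta(w_k)-\bar v\|_{-2}^2=\int\big(\beta(w_k)-\beta(\bar w)\big)(w_k-\bar w)-m(t)w_k(t,0).
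$$

Both terms on the right are nonpositive. It follows that $\beta(w_k(t))\to\bar v(t)$ in $H^{-2}$ for every $t\le T$. It also follows that, along a subsequence, $w_k\to\bar w$ a.e. on $(0,T)\times\mathbb T$.

*Step 3. The contradiction.* By (7.2) and Fatou's lemma, there are a time $t\in(0,T)$ and a further subsequence such that $D_n(w_k(t))$ is bounded and $w_k(t)\to\bar w(t)$ a.e.

The $H^2$ bound makes this convergence uniform. The bound on $D_n$ then gives a local $H^4$ bound away from $0$, so $w_k''(t)\to\bar w''(t)$ there. If $n=1$, then $D_{4/3}(w_k(t))$ is also bounded, and we use Lemma 7.1 with exponent $4/3$.

Let $A=\bar w''(t,0)>0$. Apply Lemma 7.1 at a fixed point $x_0\ne0$ sufficiently close to $0$. We obtain $\ell>0$ such that $w_k''(t)\ge A/4$ on $[-\ell,\ell]$ for all large $k$. If $y_k$ minimises $w_k(t)$ on this interval, then

$$w_k(t,x)\ge\tfrac A8(x-y_k)^2\qquad(|x|\le\ell).$$

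Since $n<3/2$, the functions $\beta(w_k(t))$ are therefore uniformly integrable on $[-\ell,\ell]$. But their limit $\bar v(t)$ has an atom of mass $m(t)>0$ at $0$. This is a contradiction.

Finally, let $n=1$. The symmetry $w\mapsto cw(ct,x)$ lets us arrange $\int\log w=0$ for the singular solution. The mean-zero periodic function $g$ with $g_{xx}=-\log w$ then solves the exponential model, and $g_{xx}$ becomes unbounded in finite time. ∎
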